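\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Complexity of discrete spin glasses]{An elementary proof of the annealed complexity formula for discrete spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKenna and Wu recently found a variational formula for the expected number of local minima and gapped states in a large class of discrete spin glasses. Their proof passes through a joint large deviation principle and an extension of Varadhan's lemma from the theory of $\Gamma$-convergence. In this paper, we prove their general theorem, in full generality, without any large deviation theory. We write the first moment as an integral against Lebesgue measure and compare it with the maximum of the integrand. The proof takes less than a page, and uses only Stirling's formula, the Bolzano--Weierstrass theorem, and Fatou's lemma. As an application, we give a short derivation of the complexity of mixed Ising spin glasses with potentials.
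\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
A basic measure of the ruggedness of a spin glass is its number of local minima. When the spins are discrete, a configuration is called \emph{$\gamma$-gapped} if every change of a single spin raises the energy by at least $\gamma$, so that local minima correspond to $\gamma=0$. If $\cN_N$ counts such configurations in a system of $N$ spins, the \emph{annealed complexity} is
\[
\Sigma=\lim_{N\to\infty}\frac1N\log\E\cN_N .
\]
The main theorem of McKenna and Wu \cite[Theorem 2.1]{MW} computes $\Sigma$ for Gaussian models whose local fields become independent after conditioning on finitely many shared variables. From it they obtain the complexities of mixed Ising spin glasses and of the Ghatak--Sherrington model, as well as results on the persistence of gapped states when the disorder is perturbed.

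The hypotheses of that theorem are weak. The exponent in the first moment depends on $N$, may be discontinuous, and may equal $-\infty$. The usual form of Varadhan's lemma therefore does not apply, and \cite{MW} appeals to a generalization due to Mariani \cite{Mar}. The purpose of this paper is to show that none of this theory is needed.

\subsection{Main contributions}
The paper contains the following.
\begin{itemize}
\item \textbf{An elementary proof of the general formula.} We prove \cite[Theorem 2.1]{MW} from scratch (Theorem \ref{thm:general}), allowing singular covariances, arbitrary Borel stability sets, and vanishing probabilities. Sanov's theorem, the Gaussian and product large deviation principles, exponential tightness, and Mariani's theorem all disappear from the argument.

\item \textbf{A pointwise hypothesis for the lower bound.} The theorem in \cite{MW} assumes a lower bound that is uniform over a ball. Our proof needs it only at each fixed point of the ball. This makes \cite[Corollary 2.2]{MW} immediate (Corollary \ref{cor:continuous}).

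\item \textbf{Application to mixed Ising spin glasses.} We derive the complexity formula \cite[Theorem 3.1]{MW} without any uniform estimates on the one-site probabilities (Theorem \ref{thm:mixed}).
\end{itemize}

\subsection{Sketch of the general approach}
Consider the Sherrington--Kirkpatrick (SK) model without external field, and let $\Phi$ be the standard Gaussian distribution function. Conditioning on the one Gaussian variable shared by the local fields, as in \cite{MW}, gives for $N\ge3$
\[
\E\cN_N=\sqrt{\frac{N}{2\pi}}\int_\R e^{NF_N(z)}\diff z,
\qquad
F_N(z)=\log\left(2\Phi\left(\frac{z-\gamma/2}{\sqrt{1-2/N}}\right)\right)-\frac{z^2}{2}.
\]
The point is to keep the Gaussian weight inside the exponent, so that the reference measure does not depend on $N$. The integral is then the $N$th power of the $L^N$ norm of $e^{F_N}$, and the complexity formula is an instance of the convergence of $L^N$ norms to the supremum norm.

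Indeed, suppose that $F_N\le t$ everywhere. We use this bound on $N-1$ of the $N$ factors $e^{F_N}$, and keep the last factor for integrability:
\[
\int e^{NF_N}\le e^{(N-1)t}\int e^{F_N}\le e^{(N-1)t}\int 2e^{-z^2/2}\diff z .
\]
In the other direction, if $\liminf_N F_N>t$ on some interval, then $e^{-Nt}\int e^{NF_N}\to\infty$ by Fatou's lemma. Neither step asks for any regularity of $F_N$. In the general setting the exponent also depends on the proportions of the spin values. These take only polynomially many values, so the same two steps suffice.

\subsection{Related work}

\subsubsection{Complexity of Ising spin glasses}
In physics, the SK value $\Sigma\approx0.1992$ for local minima goes back to Tanaka and Edwards \cite{TE}, Bray and Moore \cite{BM}, and De Dominicis, Gabay, Garel, and Orland \cite{DGGO}. Addario-Berry, Devroye, Lugosi, and Oliveira \cite{ABDLO} established it rigorously, through large deviations of the $\ell^1$ norm of a Gaussian vector.

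The closest work to ours is \cite{MW}, which contains, as far as we know, the only earlier proof of the general theorem. The framework, the variational formulas, the conditioning identity \eqref{eq:identity}, and the representation of the local fields in Section \ref{sec:mixed} all come from there. What we contribute is the analysis that follows the conditioning. Conditioning on a common factor is itself an old device for equicorrelated Gaussian vectors; see \cite{Stu,RR}.

\subsubsection{Laplace's method}
Our tools are classical. The bound on $\int e^{NF_N}$ above is the textbook way to prove $\|f\|_p\to\|f\|_\infty$; see \cite[Chapter 3, Exercise 4]{Rud}. A version for continuous exponents converging uniformly on a compact space is recalled in \cite[Section 2.2]{LM}. Our compactness step is the usual argument for the convergence of extrema under $\Gamma$-convergence \cite[Chapter 7]{DM}, and grouping configurations by their proportions is the method of types \cite[Section 2.1]{DZ}. We cite these sources for credit only, and our proofs do not invoke them.

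\subsection{Organization of the paper}
Section \ref{sec:general} states and proves the general theorem, and can be read on its own. Section \ref{sec:mixed} treats the mixed $p$-spin model. Appendix \ref{sec:comparison} compares our argument with the original one.

\subsection*{Disclosure of AI usage}
This paper, including its proofs, was written by an AI system.

\section{The general method}\label{sec:general}

\subsection{The general setting}
We follow the notation of \cite{MW}. Fix a set $\cA$ of $k$ spin values and integers $d\ge1$, $r\ge0$. We write $\|\cdot\|$ for the Euclidean norm. When $r=0$, Lebesgue measure on $\R^r$ means the unit mass at its only point.

Let $\Delta_k$ be the simplex of probability vectors on $\cA$. The \emph{profile} of $\sigma\in\cA^N$ is the vector $\pi(\sigma)\in\Delta_k$ with entries $\pi_a(\sigma)=|\{i:\sigma_i=a\}|/N$, and $\cP_N$ denotes the set of all such profiles. Then $|\cP_N|\le(N+1)^k$, and rounding shows that every $\pi\in\Delta_k$ is the limit of some sequence $\pi_N\in\cP_N$. The entropy
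\[
\cH(\pi)=-\sum_{a\in\cA}\pi_a\log\pi_a
\]
is continuous on $\Delta_k$ and at most $\log k$. Throughout, $0\log0=0$, $\log 0=-\infty$, and $e^{-\infty}=0$.

Each configuration $\sigma$ carries random \emph{local fields} $Y_1(\sigma),\dots,Y_N(\sigma)\in\R^d$. Given Borel sets $\cK_{a,N}(\pi)\subseteq\R^d$, we count
\[
\cN_N=\bigl|\{\sigma\in\cA^N: Y_i(\sigma)\in\cK_{\sigma_i,N}(\pi(\sigma))\text{ for }i=1,\dots,N\}\bigr|.
\]
The structural assumption is that, whenever $\sigma$ has profile $\pi$,
\begin{equation}\label{eq:fields}
\bigl(Y_i(\sigma)\bigr)_{i=1}^N\overset{\mathrm d}{=}
\Bigl(\mu_{\sigma_i,N}(\pi)+A_{\sigma_i,N}(\pi)X_i+B_{\sigma_i,N}(\pi)\frac{Z}{\sqrt N}\Bigr)_{i=1}^N .
\end{equation}
Here $X_1,\dots,X_N\in\R^d$ and $Z\in\R^r$ are independent standard Gaussian vectors. The coefficients $\mu_{a,N}(\pi)\in\R^d$, $A_{a,N}(\pi)\in\R^{d\times d}$, and $B_{a,N}(\pi)\in\R^{d\times r}$ are deterministic and otherwise arbitrary. For $\pi\in\cP_N$ and $z\in\R^r$, put
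\begin{align*}
p_{a,N}(\pi,z)&=\P\bigl(\mu_{a,N}(\pi)+A_{a,N}(\pi)X_1+B_{a,N}(\pi)z\in\cK_{a,N}(\pi)\bigr),\\
\Lambda_N(\pi,z)&=\sum_{a\in\cA}\pi_a\log p_{a,N}(\pi,z)\in[-\infty,0].
\end{align*}
These are Borel functions of $z$, by Fubini's theorem.

\begin{thm}[{\cite[Theorem 2.1]{MW}}]\label{thm:general}
Assume \eqref{eq:fields}, and suppose that $\Lambda:\Delta_k\times\R^r\to[-\infty,0]$ has the following two properties.
\begin{enumerate}
\item[(i)] If $(\pi_N,z_N)\in\cP_N\times\R^r$ converges to $(\pi,z)$, then
\[
\limsup_{N\to\infty}\Lambda_N(\pi_N,z_N)\le\Lambda(\pi,z).
\]
\item[(ii)] If $\Lambda(\pi,z)>-\infty$ and $\eps>0$, then one can find $\delta>0$ and $\pi_N\in\cP_N$ with $\pi_N\to\pi$ such that
\begin{equation}\label{eq:uniform}
\inf_{\|w-z\|\le\delta}\Lambda_N(\pi_N,w)\ge\Lambda(\pi,z)-\eps\qquad\text{for all large }N.
\end{equation}
\end{enumerate}
Then
\begin{equation}\label{eq:formula}
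\lim_{N\to\infty}\frac1N\log\E\cN_N
=\sup_{\pi\in\Delta_k}\sup_{z\in\R^r}\left\{\cH(\pi)+\Lambda(\pi,z)-\frac{\|z\|^2}{2}\right\}.
\end{equation}
\end{thm}

Our proof uses \eqref{eq:uniform} only through its pointwise consequence
\begin{equation}\label{eq:pointwise}
\liminf_{N\to\infty}\Lambda_N(\pi_N,w)\ge\Lambda(\pi,z)-\eps\qquad\text{for each $w$ with }\|w-z\|\le\delta,
\end{equation}
so the theorem also holds with \eqref{eq:pointwise} in place of \eqref{eq:uniform}. This gives the following criterion, whose last sentence is \cite[Corollary 2.2]{MW}.

\begin{cor}\label{cor:continuous}
Assume \eqref{eq:fields}, and let $\Lambda:\Delta_k\times\R^r\to\R$ be continuous. Then \eqref{eq:formula} holds provided that
\begin{equation}\label{eq:sequential}
\Lambda_N(\pi_N,z_N)\to\Lambda(\pi,z)\qquad\text{whenever }\cP_N\times\R^r\ni(\pi_N,z_N)\to(\pi,z).
\end{equation}
In particular, it holds if the supremum of $|\Lambda_N-\Lambda|$ over $\cP_N\times\{\|z\|\le M\}$ tends to zero for every $M>0$.
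\end{cor}

\subsection{Proof of Theorem \ref{thm:general}}
Define
\[
F_N(\pi,z)=\cH(\pi)+\Lambda_N(\pi,z)-\frac{\|z\|^2}{2}.
\]
Define $F$ in the same way from $\Lambda$, and let $S=\sup F\in[-\infty,\log k]$ be the right-hand side of \eqref{eq:formula}. Since $\Lambda_N\le0$,
\begin{equation}\label{eq:envelope}
F_N(\pi,z)\le\log k-\frac{\|z\|^2}{2}.
\end{equation}
We also write $c=\int_{\R^r}e^{-\|z\|^2/2}\diff z$. The following lemma replaces the first moment by a single integral.

\begin{lem}\label{lem:integral}
There is a constant $C=C(k,r)$ such that, for all $N\ge2$,
\[
N^{-C}I_N\le\E\cN_N\le N^CI_N,
\qquad\text{where}\quad
I_N=\max_{\pi\in\cP_N}\int_{\R^r}e^{NF_N(\pi,z)}\diff z .
\]
\end{lem}

\begin{proof}
Let $\sigma$ have profile $\pi$. Given $Z/\sqrt N=z$, the vectors on the right of \eqref{eq:fields} are independent, so they all lie in their sets with probability $\prod_ip_{\sigma_i,N}(\pi,z)=e^{N\Lambda_N(\pi,z)}$. Integrating against the density of $Z/\sqrt N$ and summing over $\sigma$ gives
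\begin{equation}\label{eq:identity}
\E\cN_N=\frac{N^{r/2}}{c}\sum_{\pi\in\cP_N}\frac{N!}{\prod_a(N\pi_a)!}\int_{\R^r}e^{N\Lambda_N(\pi,z)-N\|z\|^2/2}\diff z .
\end{equation}
By Stirling's formula, $\log n!=n\log n-n+O(\log(n+2))$ for all $n\ge0$. Hence the multinomial coefficient is $e^{N\cH(\pi)+O(\log N)}$, uniformly in $\pi$. Finally, the sum lies between its largest term and $(N+1)^k$ times that term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:integral}, it is enough to show that $N^{-1}\log I_N\to S$.

\smallskip
\noindent\textbf{Upper bound.} Fix a real $t>S$. We claim that $F_N\le t$ on all of $\cP_N\times\R^r$ once $N$ is large. If not, then for infinitely many $N$ there is a point with $F_N(\pi_N,z_N)>t$. These points are bounded, by \eqref{eq:envelope}, so a subsequence converges to some $(\pi,z)$. Complete this subsequence to a full sequence in $\cP_N\times\R^r$ with the same limit. Then (i) and the continuity of $\cH$ give $t\le F(\pi,z)\le S$, a contradiction.

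By the claim and \eqref{eq:envelope}, for all large $N$,
\begin{equation}\label{eq:upper}
I_N\le e^{(N-1)t}\max_{\pi\in\cP_N}\int_{\R^r}e^{F_N(\pi,z)}\diff z\le kc\,e^{(N-1)t}.
\end{equation}
Letting $t\downarrow S$ shows that $\limsup_NN^{-1}\log I_N\le S$. If $S=-\infty$, this finishes the proof.

\smallskip
\noindent\textbf{Lower bound.} Fix a real $t<S$, and choose $(\pi,z)$ and $\eps>0$ with $F(\pi,z)-\eps>t$. Take $\delta$ and $\pi_N$ from (ii). By \eqref{eq:pointwise} and the continuity of $\cH$, every $w$ in a sufficiently small ball around $z$ satisfies
\[
\liminf_{N\to\infty}F_N(\pi_N,w)\ge\cH(\pi)+\Lambda(\pi,z)-\eps-\frac{\|w\|^2}{2}>t .
\]
Thus $e^{N(F_N(\pi_N,w)-t)}\to\infty$ at every point of this ball, and Fatou's lemma yields
\[
e^{-Nt}I_N\ge\int_{\R^r}e^{N(F_N(\pi_N,w)-t)}\diff w\longrightarrow\infty .
\]
Letting $t\uparrow S$ shows that $\liminf_NN^{-1}\log I_N\ge S$.
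\end{proof}

\subsection{Proof of Corollary \ref{cor:continuous}}
Condition \eqref{eq:sequential} implies both $\Lambda\le0$ and (i). For any profiles $\pi_N\to\pi$ and any fixed $w$, it also gives $\Lambda_N(\pi_N,w)\to\Lambda(\pi,w)$. Since $\Lambda$ is continuous, \eqref{eq:pointwise} holds for small $\delta$, and \eqref{eq:formula} follows. Under the assumption in the last sentence of the corollary, $\Lambda_N(\pi_N,z_N)-\Lambda(\pi_N,z_N)\to0$ along every convergent sequence, so \eqref{eq:sequential} follows from the continuity of $\Lambda$. \qed

\section{Application: Mixed \texorpdfstring{$p$}{p}-spin model}\label{sec:mixed}

\subsection{Setting and main results}
Let $(\beta_p)_{p\ge2}$ be real numbers, not all zero, such that $\xi(q)=\sum_p\beta_p^2q^p/p!$ has radius of convergence greater than one. Put $a=\xi'(1)>0$ and $b=\xi''(1)>0$. For $V\in C^1([-1,1])$ and $\sigma\in\{-1,+1\}^N$, consider the Hamiltonian
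\[
H_N(\sigma)=\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{\substack{I\subseteq\{1,\dots,N\}\\|I|=p}}J_I\sigma_I
+NV\Bigl(\frac1N\sum_{i=1}^N\sigma_i\Bigr),
\]
where $\sigma_I=\prod_{i\in I}\sigma_i$ and the $J_I$ are independent standard Gaussians. For $\gamma\ge0$, let $\cN_N^{\mathrm{mix}}$ be the number of $\gamma$-gapped configurations. For $s=\pm1$, $m\in[-1,1]$, and $z\in\R$, write
\[
p_s(m,z)=\Phi\left(\frac{\sqrt b\,z-\gamma/2-sV'(m)}{\sqrt a}\right),
\qquad
\mathfrak h(m)=\cH\Bigl(\frac{1+m}2,\frac{1-m}2\Bigr).
\]

\begin{thm}[{\cite[Theorem 3.1]{MW}}]\label{thm:mixed}
We have
\[
\lim_{N\to\infty}\frac1N\log\E\cN_N^{\mathrm{mix}}
=\sup_{m\in[-1,1]}\sup_{z\ge0}\left\{\mathfrak h(m)+\sum_{s=\pm1}\frac{1+sm}{2}\log p_s(m,z)-\frac{z^2}{2}\right\}.
\]
If $V(m)=hm$ for some $h\in\R$, then $p_s(m,z)=p_s(z)$ does not depend on $m$, and the limit equals
\[
\sup_{z\ge0}\left\{\log\bigl(p_{+1}(z)+p_{-1}(z)\bigr)-\frac{z^2}{2}\right\}.
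\]
\end{thm}

\subsection{Establishing the variational formula}

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Extend $V$ to a $C^1$ function on $\R$, and identify a profile $\pi$ with its magnetization $m=\pi_{+1}-\pi_{-1}$. Flipping the $i$th spin changes the random part of $H_N$ by $2Y_i(\sigma)$, where
\[
Y_i(\sigma)=-\sum_{p\ge2}\frac{\beta_p}{N^{(p-1)/2}}\sum_{|I|=p,\ I\ni i}J_I\sigma_I .
\]
So a configuration with magnetization $m$ is $\gamma$-gapped exactly when $Y_i(\sigma)\ge\theta_{\sigma_i,N}(m)$ for all $i$, with
\[
\theta_{s,N}(m)=\frac\gamma2-\frac N2\Bigl[V\Bigl(m-\frac{2s}N\Bigr)-V(m)\Bigr].
\]
Counting the sets $I$ that contain both $i$ and $j$, we find for $N\ge2$ that $\Cov(Y_i(\sigma),Y_j(\sigma))=a_N\mathbf 1_{i=j}+b_N/N$, where
\[
a_N=\sum_{p\ge2}\frac{\beta_p^2}{N^{p-1}}\binom{N-2}{p-1},
\qquad
b_N=\sum_{p\ge2}\frac{\beta_p^2}{N^{p-2}}\binom{N-2}{p-2}.
\]
The fields are centered and jointly Gaussian, so \eqref{eq:fields} holds with $d=r=1$, $\mu_{s,N}=0$, $A_{s,N}=\sqrt{a_N}$, and $B_{s,N}=\sqrt{b_N}$. Since $N^{-j}\binom{N-2}{j}$ is at most $1/j!$ and tends to $1/j!$, dominated convergence gives $a_N\to a$ and $b_N\to b$.

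Now let $(m_N,z_N)\to(m,z)$. The mean value theorem gives $\theta_{s,N}(m_N)\to\gamma/2+sV'(m)$, and therefore
\[
p_{s,N}(m_N,z_N)=\Phi\left(\frac{\sqrt{b_N}\,z_N-\theta_{s,N}(m_N)}{\sqrt{a_N}}\right)\longrightarrow p_s(m,z)>0 .
\]
This is \eqref{eq:sequential} for the continuous function $\Lambda(m,z)=\sum_s\frac{1+sm}2\log p_s(m,z)$. Corollary \ref{cor:continuous} gives the first formula, and we may restrict to $z\ge0$ because $\Lambda$ is increasing in $z$.

When $V(m)=hm$, Jensen's inequality gives $\cH(\pi)+\sum_s\pi_s\log p_s(z)\le\log\sum_sp_s(z)$, with equality when $\pi_s$ is proportional to $p_s(z)$. This proves the second formula.
\end{proof}

\begin{rem}[Other applications]
The formulas for disorder persistence and for the Ghatak--Sherrington model in \cite[Sections 4 and 5]{MW} are obtained by checking the hypotheses of Corollary \ref{cor:continuous} and Theorem \ref{thm:general}, respectively. With Section \ref{sec:general} in hand, they too are independent of large deviation theory. The energy-constrained formula in \cite[Section 6]{MW} rests on a separate argument, which we do not revisit.
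\end{rem}

\appendix

\section{Comparison to existing methods}\label{sec:comparison}

Both proofs of Theorem \ref{thm:general} begin with the conditioning behind \eqref{eq:identity}, which is \cite[Lemma 2.4]{MW}. In \cite{MW}, the result is then rewritten as
\[
\E\cN_N=k^N\,\E\exp\bigl\{N\Lambda_N(\Pi_N,Z/\sqrt N)\bigr\},
\]
where $\Pi_N$ is the profile of an auxiliary uniform configuration. The law of $(\Pi_N,Z/\sqrt N)$ concentrates exponentially fast, and the proof has to balance this concentration against the irregular exponent $\Lambda_N$. The table lists the inputs used for this, together with what takes their place here.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.48\textwidth}|p{0.42\textwidth}}
\hline
Input in \cite{MW} & In this paper\\
\hline
Sanov's theorem and the type estimate \cite[Theorem 2.1.10, Lemma 2.1.9]{DZ} & Stirling's formula\\
Large deviation principle for $Z/\sqrt N$ & Its density is part of $F_N$\\
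Large deviations for products \cite[Exercise 4.2.7]{DZ} & Not needed\\
Exponential tightness & The pointwise bound \eqref{eq:envelope}\\
Generalized Varadhan bound \cite[Theorem 3.5]{Mar} & One convergent subsequence and \eqref{eq:upper}\\
\hline
\end{tabular}
\end{center}

The main saving is in the last row. Mariani's theorem characterizes large deviation upper bounds on Polish spaces through $\Gamma$-convergence of relative entropies and through integral bounds for varying exponents. We do not reprove any version of it. A large deviation principle controls the probabilities of sets, whereas hypothesis (i) concerns sequences of points, and some work is needed to pass between the two. Once the multinomial and Gaussian weights are placed in the exponent, there are no sets left to control: the integral is bounded in terms of $\sup F_N$, and (i) applies directly to points where $F_N$ is large.

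The two lower bounds are closer, since each keeps one profile and one ball. Fatou's lemma replaces the Gaussian large deviation estimate, and it is the reason why uniformity over the ball is unnecessary.

\end{document}
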